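\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ind}{{\mathbf 1}}
\newcommand{\av}{\operatorname{av}}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{stw}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{uw}[tw]{Remark}
\newtheorem{prz}[tw]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Obstacle problem with measurable barriers for parabolic equations
of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study parabolic variational inequalities for monotone operators of any
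order $2k$ under pointwise convex constraints with an interior point. No
regularity of the constraint in time or space is assumed. For bounded
constraints we prove that there is exactly one solution whose reaction
measure satisfies a minimality condition. For unbounded constraints, such as
a single measurable barrier, we prove that the solutions of the truncated
problems converge to a limit independent of the truncation. In place of the
maximum principle and Markov processes, which are unavailable for $k\ge2$, we
use a deterministic counterpart of It\^o's formula with jumps.
\end{abstract}

\section{Introduction}

This paper deals with parabolic obstacle problems in which the barrier is
merely measurable and the operator may have any order. The model cases are
\begin{equation}\label{eq1.1}
\min(u-h,\ \partial_tu+\Delta^2u-f)=0,\qquad u(0)=u_0,
\end{equation}
and the corresponding problem with two barriers.

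Let $G$ be $\BR^d$ or a bounded Lipschitz domain in $\BR^d$, and let
$Q=\BR\times G$, $Q_T=(0,T)\times G$. Fix integers $k,m\ge1$ and
$p\in(1,\infty)$, and set
\[
V=W^{k,p}_0(G),\quad \cV=L^p(0,T;V^m),\quad
\cW=\{v\in\cV\cap C([0,T];L^2(G)^m):\partial_tv\in\cV'\}.
\]
The data are an initial value $u_0$, an operator $A$ (which includes the
right-hand side) and a set $\cK$ of admissible functions. Our hypotheses are
the following.
\begin{enumerate}
\item[(H1)] $u_0\in L^2(G)^m$, $A:\cV\to\cV'$ is continuous, and for all
$u,v\in\cV$, $t\in(0,T]$,
\begin{gather*}
\|Av\|_{\cV'}\le C(1+\|v\|_{\cV}^{p-1}),\qquad
\langle Av,v\rangle\ge C^{-1}\|v\|_{\cV}^p-C,\\
\langle Au-Av,\ind_{(0,t)}(u-v)\rangle\ge0.
\end{gather*}
\item[(H2)] $\cK\subset\cV$ is closed, convex and local. The last word means
that $v^0+\sum_{i=1}^n\varphi_i(v^i-v^0)\in\cK$ whenever $v^i\in\cK$,
$\varphi_i\in C_0^\infty(Q)$, $\varphi_i\ge0$ and $\sum_i\varphi_i\le1$.
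\item[(H3)] For every compact $S\subset G$ there is $r>0$ such that
$\ind_{(0,T)}\varphi\in\cK$ for all $\varphi\in C_0^\infty(Q)^m$ with
$|\varphi|\le r$ and support in $\BR\times S$.
\end{enumerate}
Condition (H2) holds for $\cK=\{v\in\cV:v(t,x)\in D(t,x)\mbox{ a.e.}\}$,
where $D(t,x)\subset\BR^m$ is an arbitrary family of closed convex sets. It
also holds for thin obstacles. Condition (H3) says that $0$ is an interior
point of the constraint. By translation, any $w\in\cW$ may play this role.
For one barrier this amounts to the existence of $w\in\cW$ with $w\ge h$
(see Section \ref{sec6}).

In the classical theory \cite{Brezis,Lions}, a weak solution is a function
$u\in\cK$ such that
\begin{equation}\label{eq1.2}
\langle\partial_tv+Au,u-v\rangle\le\tfrac12\|u_0-v(0)\|_2^2,
\qquad v\in\cK\cap\cW .
\end{equation}
Weak solutions exist in great generality. They are unique if the constraint
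depends on time in a sufficiently regular way \cite{GKN,Kenmochi}, but for
measurable barriers uniqueness fails already for the heat equation.

For one equation of second order this difficulty is well understood. Mignot
and Puel \cite{MP} selected the least weak solution. Pierre \cite{Pierre}
characterized it, in the linear case, by a minimality condition on the
reaction measure $\mu=\partial_tu+Au$. Klimsiak \cite{Kl1}, building on
\cite{PengXu}, solved the semilinear problem with a measurable barrier. He
showed that $u$ has one-sided limits along the paths of the associated
diffusion, and expressed minimality through these limits. His paper is our
starting point. The method extends to generators of semi-Dirichlet forms
\cite{Kl2}. For least solutions in the case of the $p$-Laplacian see
\cite{LP}. Systems with a diagonal linear principal part and continuous
bounded constraints are treated in \cite{KRS}, where irregular obstacles are
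left for further study.

These results rest on the maximum principle or on a Markov process. For
$k\ge2$ there is neither, and $V$ is not even a lattice. The biharmonic
problem with smooth time-independent barriers is studied in \cite{NO1,NO2}.
We know of no published uniqueness result for $k\ge2$ and measurable
barriers.

In Section \ref{sec3} we show that the one-sided limits of \cite{Kl1} have a
counterpart for every $k$ and $p$. Let $\cA$ be the class of bounded
functions with $k$ spatial derivatives in $L^p_{loc}$ whose time derivative
is, roughly, an element of the dual Sobolev space plus a measure. We prove
that each $v\in\cA$ has a left value $v_-$ and a right value $v_+$, defined
almost everywhere with respect to all such measures. They obey the same rules
as the one-sided limits of functions of bounded variation on the line. The
chain rule has Vol'pert's form \cite{Volpert}, and the products $v_\pm\mu$
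are obtained as weak limits, in the spirit of \cite{Anzellotti}.

In Section \ref{sec4} we define a solution as a pair $(u,\mu)$ such that
$u\in\cK$ is bounded, $\partial_tu+Au=\mu$ and
\begin{equation}\label{eq1.3}
(u_+-v_+)\cdot\mu\le0,\qquad v\in\cK\cap\cA^m .
\end{equation}
This condition is modelled on \cite{Kl1,PengXu}. Inside $Q_T$ it is just the
strong variational inequality written with backward differences:
\[
\lim_{\varepsilon\downarrow0}\int_{Q_T}
\frac{u(t)-u(t-\varepsilon)}{\varepsilon}\cdot\varphi(v-u)\,dt\,dx
+\langle Au,\varphi(v-u)\rangle\ge0,\qquad 0\le\varphi\in C_0^\infty(Q_T).
\]
Our main result, Theorem \ref{main1}, says that under (H1)--(H3) there is
exactly one solution if $\cK$ is bounded in $L^\infty$. We use Galerkin
approximations and Minty's argument, as in \cite{HS}. The bound on $\mu$ comes
from the interior point, as in the theory of sweeping processes \cite{MM}.
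The main new step is the identification of the limits of the one-sided values.

Section \ref{sec5} covers unbounded constraints, including (\ref{eq1.1}), for
$p>2d/(d+2k)$. Theorem \ref{main2} says that the solutions for bounded
truncations of $\cK$ converge, and that the limit does not depend on the
truncations. Thus in the unbounded case we get uniqueness in the class of
such limits. We do not characterize the limit by a condition of the form
(\ref{eq1.3}). The difficulty here is that for $k\ge2$ nonlinear functions
do not in general act on $W^{k,p}$ \cite{Dahlberg}. We construct a parabolic
substitute for the cut-off functions of Hedberg \cite{Hedberg}, and choose
the level of truncation by a counting argument familiar from Lipschitz
truncation \cite{FMS}. Section \ref{sec6} contains examples and a comparison
with the second order theory.

We use the following notation. Elements of $\cV$ are extended by zero outside
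$Q_T$. By $D^ju$ we denote the spatial derivatives of order $j$, and
$\delta u=(u,Du,\dots,D^ku)$, $\|u\|_{\cV}=\|\delta u\|_p$. We write $\ell_s$
for the Lebesgue measure on $\{s\}\times G$ and $\av_B$ for the mean over
$B$. Subscripts $\pm$ always denote one-sided values, never positive or
negative parts. The letter $C$ stands for constants that may change from line
to line.

\section{Preliminary results}\label{sec2}

We fix $\zeta_j\in C_0^\infty(Q)$ with $0\le\zeta_j\le1$ and the following
properties: $\zeta_j$ does not depend on $t$ for $t\in[-1,T]$; it equals $1$
on a given compact subset of $[-1,T]\times G$ for large $j$; and
$\zeta_jv\to v$ for every $v\in L^p(-1,T;V)$. For bounded $G$ such functions
exist by Hardy's inequality. Recall also that $V$ consists of the functions
in $W^{k,p}(\BR^d)$ that vanish a.e. outside $G$.

Set
\[
\cB=\{v\in L^\infty(Q):\delta v\in L^p_{loc}(Q)\},
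\]
and let $\cB_c$ consist of the elements of $\cB$ with compact support. We say
that $v_n\to v$ \emph{boundedly} if $\sup_n\|v_n\|_\infty<\infty$ and
$\delta v_n\to\delta v$ in $L^p_{loc}$.

\begin{lm}\label{lm2.1}
If $f\in C^\infty(\BR^N)$, then $v\mapsto f(v)$ maps $\cB^N$ into $\cB$ and
preserves bounded convergence. If $f(0)=0$, it maps bounded elements of
$L^p(\BR;V^N)$ into $L^p(\BR;V)$.
\end{lm}
\begin{proof}
Apply the Gagliardo--Nirenberg inequality for fixed $t$ and integrate in $t$.
This gives
$\|D^jv\|_{kp/j}\le C\|v\|_\infty^{1-j/k}\|D^kv\|_p^{j/k}$, $1\le j\le k$,
for bounded $v\in L^p(\BR;V)$. After multiplication by a cut-off function we
see that bounded convergence implies convergence of $D^jv_n$ in
$L^{kp/j}_{loc}$. Both assertions now follow from the formula for derivatives
of a composite function and H\"older's inequality.
\end{proof}

In particular $\cB$ is an algebra. Mollifying $\theta$, we deduce from (H2)
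that
\begin{equation}\label{glue}
u+\theta(v-u)\in\cK\quad\mbox{for }u,v\in\cK\cap L^\infty,\
\theta\in\cB_c,\ 0\le\theta\le1 .
\end{equation}

\begin{df}
A linear functional $F$ on $\cB_c$ is \emph{regular} if
$\langle F,v_n\rangle\to\langle F,v\rangle$ whenever $v_n\to v$ boundedly
with supports in a fixed compact set. The space of regular functionals is
denoted by $\cR$.
\end{df}

By mollification, $F\in\cR$ is determined by its restriction to
$C_0^\infty(Q)$, so we identify it with a distribution. We have
$L^1_{loc}\subset\cR$ and $\cV'\subset\cR^m$. For $v\in\cB$ the formula
$\langle vF,w\rangle=\langle F,vw\rangle$ defines $vF\in\cR$.

Let $\tau_sv(t,x)=v(t-s,x)$ and
$\partial_\varepsilon v=(v-\tau_\varepsilon v)/\varepsilon$. For a
distribution $F$ let $F^\varepsilon=\varepsilon^{-1}\int_0^\varepsilon
\tau_sF\,ds$, so that $(\partial_tv)^\varepsilon=\partial_\varepsilon v$.

\begin{lm}\label{lm2.3}
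\begin{enumerate}[\rm(i)]
\item If $F\in\cR$, then $F^\varepsilon\in\cR$. If moreover
$v_\varepsilon\to v$ boundedly as $\varepsilon\downarrow0$, then
$v_\varepsilon F^\varepsilon\to vF$ in $\mathcal D'(Q)$.
\item Let $F\in\cR$ and $F=\gamma_1-\gamma_2$ with positive Radon measures
$\gamma_1,\gamma_2$. If $v\in\cB$ and $0\le v\le1$, then
$-\gamma_2\le vF\le\gamma_1$. Consequently, for every $v\in\cB$, $vF$ is a
measure and $|vF|\le\|v\|_\infty(\gamma_1+\gamma_2)$.
\end{enumerate}
\end{lm}
\begin{proof}
Time averaging preserves bounded convergence. For $\varphi\in C_0^\infty(Q)$
the functions $\varepsilon^{-1}\int_0^\varepsilon
\tau_{-s}(v_\varepsilon\varphi)\,ds$ converge boundedly to $v\varphi$. This
proves (i). The first claim of (ii) is clear for smooth $v$ and follows in
general by mollification. For the second, write $v=\|v\|_\infty(2v'-1)$ with
$0\le v'\le1$.
\end{proof}

\section{Soft measures and one-sided values}\label{sec3}

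\begin{df}
$\cA$ is the space of all $u\in\cB$ such that $\partial_tu=F+\mu$ in
$\mathcal D'(Q)$ for some $F\in\cR$ and some signed Radon measure $\mu$. We
call $F$ a \emph{regular part} and $\mu$ a \emph{measure part} of $u$. They
are not unique. A positive Radon measure $\sigma$ is \emph{soft} if
$\sigma\ll\sum_n|\mu_n|$ for a sequence $\{\mu_n\}$ of measure parts of
elements of $\cA$.
\end{df}

The term is borrowed from the second order theory, but no capacity is
involved here. By a function defined \emph{quasi-everywhere} we mean a family
$g_\sigma\in L^\infty(\sigma)$, indexed by soft measures, such that
$g_\sigma=g_{\sigma'}$ $\sigma$-a.e. if $\sigma\ll\sigma'$. We drop the
index. When a soft $\sigma$ is fixed, $\dot\mu$ denotes the density of the
$\sigma$-absolutely continuous part of $\mu$.

\begin{tw}\label{tw3.2}
For every $v\in\cA$ there are unique functions $v_+,v_-$, defined
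quasi-everywhere, such that for every $u\in\cA$ and every decomposition
$\partial_tu=F+\mu$,
\begin{equation}\label{eq3.1}
v\,\partial_\varepsilon u\to vF+v_+\mu,\qquad
(\tau_\varepsilon v)\,\partial_\varepsilon u\to vF+v_-\mu
\qquad\mbox{in }\mathcal D'(Q)
\end{equation}
as $\varepsilon\downarrow0$. Write $[v]=v_+-v_-$. Then the following hold.
\begin{enumerate}[\rm(i)]
\item The maps $v\mapsto v_\pm$ are linear and positive, and
$\varphi_\pm=\varphi$ for $\varphi\in C_0^\infty(Q)$.
\item If $v\in\cA^N$ and $f\in C^\infty(\BR^N)$, then $f(v)\in\cA$ and
$f(v)_\pm=f(v_\pm)$.
\item If $\partial_tu=F+\mu$ and $\partial_tv=F'+\mu'$, then
\[
\partial_t(uv)=(vF+uF')+(v_+\mu+u_-\mu').
\]
\item For every soft $\sigma$ there is a Borel function
$\iota:Q\to[0,\infty)$ such that $[u]=\iota\dot\mu$ $\sigma$-a.e. for every
$u\in\cA$ and every measure part $\mu$ of $u$. In particular $[u]\mu\ge0$.
\item If $u\in\cA^N$, $\partial_tu=F+\mu$ and $f\in C^\infty(\BR^N)$, then
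\[
\partial_tf(u)=\nabla f(u)\cdot F+
\Big(\int_0^1\nabla f(u_-+s[u])\,ds\Big)\cdot\mu .
\]
\end{enumerate}
\end{tw}
\begin{proof}
If $\partial_tu=F+\mu$, then
$\partial_\varepsilon u=F^\varepsilon+\mu^\varepsilon$. Hence
$\mu^\varepsilon\in\cR$, and Lemma \ref{lm2.3}(ii) applies to
$\mu^\varepsilon$, with $\gamma_1,\gamma_2$ the time averages of the Jordan
parts of $\mu$.

\emph{Step 1. Composition.} Let $u\in\cA^N$ take values in a closed ball $B$,
and let $f\in C^\infty(\BR^N)$. Then
$\partial_\varepsilon f(u)=g_\varepsilon\cdot F^\varepsilon+
g_\varepsilon\cdot\mu^\varepsilon$, where
\[
g_\varepsilon=\int_0^1\nabla f(su+(1-s)\tau_\varepsilon u)\,ds .
\]
This is a smooth function of $(u,\tau_\varepsilon u)$, so
$g_\varepsilon\to\nabla f(u)$ boundedly. By Lemma \ref{lm2.3},
\begin{equation}\label{eq3.2}
\mu_f:=\partial_tf(u)-\nabla f(u)\cdot F\quad\mbox{is a measure, and}\quad
|\mu_f|\le\sum_i\sup_B|\partial_if|\,|\mu_i| .
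\end{equation}
Thus $f(u)\in\cA$. Note that $\mu_f$ is linear in $f$.

\emph{Step 2. Construction of $v_\pm$.} Fix an ultrafilter on $(0,1)$
converging to $0$. Until Step 5, limits in $\varepsilon$ are taken along it.
Let $v\in\cB$ and let $\mu$ be a measure part. By Lemma \ref{lm2.3}(ii),
$v\mu^\varepsilon$ converges vaguely to a measure $P_\mu(v)\mu$, where
$|P_\mu(v)|\le\|v\|_\infty$, $P_\mu(1)=1$, and $P_\mu(v)\ge0$ if $v\ge0$.

The limit is linear in $v$ and in $\mu$. Let $\mu'$ be another measure part
and $\sigma=|\mu|+|\mu'|$. For rational $c$ the measure $\mu-c\mu'$ is again
a measure part, so
\[
|P_\mu(v)\dot\mu-cP_{\mu'}(v)\dot\mu'|\le\|v\|_\infty|\dot\mu-c\dot\mu'|
\quad\sigma\mbox{-a.e.}
\]
Letting $c\to\dot\mu/\dot\mu'$ pointwise gives $P_\mu(v)=P_{\mu'}(v)$
$\sigma$-a.e. on $\{\dot\mu\dot\mu'\ne0\}$. The functions $P_\mu(v)$
therefore fit together to a function $v_+$ defined quasi-everywhere. We
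define $v_-$ in the same way from $(\tau_\varepsilon v)\mu^\varepsilon$. Then
(i) holds, and by Lemma \ref{lm2.3}(i) so does (\ref{eq3.1}) along the
ultrafilter.

\emph{Step 3. Proof of} (ii). Let $v\in\cA^N$ and let $\mu$ be a measure part
of some $u\in\cA$. It suffices to prove (ii) $|\mu|$-a.e. Put $U=(u,v)$, let
$B$ be a closed ball containing its range, and define $\mu_f$ by
(\ref{eq3.2}) for $U$. We claim that
\begin{equation}\label{eq3.3}
g_1(U)_+\,g_2(U)_+=0\quad|\mu|\mbox{-a.e.}
\end{equation}
if $g_1,g_2\ge0$ are smooth and have disjoint compact supports.

Choose smooth $\eta_1,\eta_2\ge0$ such that $\eta_1+\eta_2=1$ and $\eta_i=0$
near the support of $g_i$. Let $f$ be smooth and nonnegative on $B$, and put
$f_i=f\eta_i$. Since $g_if_i=0$,
\[
g_i(U)\,\partial_\varepsilon f_i(U)
=-\varepsilon^{-1}g_i(U)\,\tau_\varepsilon f_i(U)\le0 .
\]
Since also $g_i\nabla f_i=0$, passing to the limit by (\ref{eq3.1}) gives
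$g_i(U)_+\mu_{f_i}\le0$. Hence $\mu_f=\mu_{f_1}+\mu_{f_2}\le0$ on the set
where $g_1(U)_+g_2(U)_+>0$. Taking for $f$ a large constant plus or minus the
first coordinate, we have $\mu_f=\pm\mu$. This proves (\ref{eq3.3}).

The map $g\mapsto g(U)_+$ is linear, positive and preserves constants, and
$C(B)$ is separable. So there are probability measures $\pi_z$ on $B$ such
that $g(U)_+(z)=\int g\,d\pi_z$ for $|\mu|$-a.e. $z$. Applying (\ref{eq3.3})
to a countable family of pairs $g_1,g_2$ separating the points of $B$, we see
that almost every $\pi_z$ is a Dirac mass. It is located at $U_+(z)$, which
proves (ii) for right values. For left values use instead
$\tau_\varepsilon g_i(U)\,\partial_\varepsilon f_i(U)\ge0$.

\emph{Step 4. Proof of} (iii)--(v). Assertion (iii) is the limit of the
identity $\partial_\varepsilon(uv)=v\,\partial_\varepsilon u+
(\tau_\varepsilon u)\partial_\varepsilon v$. Interchanging $u$ and $v$ in
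(iii), and passing to the limit in
$(u-\tau_\varepsilon u)\partial_\varepsilon u\ge0$, we get
\begin{equation}\label{eq3.4}
[v]\mu=[u]\mu',\qquad [u]\mu\ge0 .
\end{equation}
If $\sigma$ is soft, then up to a $\sigma$-null set $Q$ is a disjoint union
of Borel sets $E_n$ on which $\dot\mu_n\ne0$, where $\mu_n$ is a measure part
of some $u_n$. By (\ref{eq3.4}), (iv) holds with $\iota=[u_n]/\dot\mu_n$ on
$E_n$.

For (v) take $\sigma=|\mu|$. By (iv) we must show that
\[
\dot\mu_f=\nabla f(u_+)\cdot\dot\mu\ \mbox{ on }\{\iota=0\},\qquad
\iota\dot\mu_f=f(u_+)-f(u_-)\ \mbox{ on }\{\iota>0\}.
\]
The second identity follows from (ii) and (iv) applied to $f(u)$. On
$\{\iota=0\}$ left and right values agree, so for polynomials the first
identity follows from (iii). It extends to all $f$ by (\ref{eq3.2}) and
approximation in $C^1(B)$.

\emph{Step 5. Independence of the ultrafilter.} The measures $\mu_f$ do not
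depend on the ultrafilter. For scalar $u$ and $f(\xi)=\xi^2,\xi^3$ they equal
$(u_++u_-)\mu$ and $(u_+^2+u_+u_-+u_-^2)\mu$. Together with $[u]\mu\ge0$ they
determine $u_\pm$ $|\mu|$-a.e. If $v$ has measure part $\mu'$, then $v_\pm$
is thus determined $|\mu'|$-a.e. On the part of $\mu$ singular to $\mu'$ it
is determined by $v_\pm=(u+v)_\pm-u_\pm$. So all ultrafilters give the same
limits, and (\ref{eq3.1}) holds as $\varepsilon\downarrow0$. Uniqueness is
clear from (\ref{eq3.1}).
\end{proof}

\begin{uw}\label{uw3.3}
The function $\ind_{\{t>s\}}$ has measure part $\ell_s$. If $\mu$ is any
measure part, then $|\mu^\varepsilon|$ does not charge hyperplanes
$\{t=s\}$, so $\ind_{\{t>s\}}\mu^\varepsilon$ is the usual restriction of
$\mu^\varepsilon$. Dominated convergence then gives
\[
(\ind_{\{t>s\}})_+=\ind_{\{t\ge s\}},\qquad
(\ind_{\{t>s\}})_-=\ind_{\{t>s\}} .
\]
Consequently $\iota>0$ $\sigma$-a.e. on $\{s\}\times G$ for every soft
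$\sigma$, and $\iota=1$ for $\sigma=\ell_s$. If $w\in\cV\cap\cA^m$, then
$w_-=0$ on $\{t=0\}$ and $w_+=0$ on $\{t=T\}$. A measure part $\gamma$ of
such a $w$ satisfies $[w]\cdot\gamma\ge|w_+|^2\ell_0$. Therefore, for every
$w_0\in L^2(G)^m$,
\begin{equation}\label{eq3.5}
[w]\cdot\gamma-2\,w_+\cdot w_0\,\ell_0+|w_0|^2\ell_0\ge0 .
\end{equation}
\end{uw}

\section{Obstacle problem with bounded constraints}\label{sec4}

Put $\nu=u_0\ell_0$.

\begin{df}\label{df4.1}
A pair $(u,\mu)$ is a solution of OP$(u_0,A,\cK)$ if $u\in\cK\cap L^\infty$,
$\mu$ is an $\BR^m$-valued Radon measure on $Q$, and
\begin{enumerate}[(i)]
\item $\partial_tu+Au=\nu+\mu$ in $\mathcal D'(Q)$,
\item $(u_+-v_+)\cdot\mu\le0$ for every $v\in\cK\cap\cA^m$.
\end{enumerate}
\end{df}

By (i), $u\in\cA^m$ and $|\mu|$ is a soft measure carried by $[0,T]\times G$,
so (ii) makes sense. The part of $\mu$ on $\{T\}\times G$ only records the
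extension of $u$ by zero, and (ii) is void there. We do not require $u_0$ to
satisfy the constraint. At a jump with $t>0$, condition (ii) reads
$(u_+-v_+)\cdot(u_+-u_-)\le0$. Thus $u_+$ is the admissible right value
nearest to $u_-$, which is Moreau's rule for sweeping processes
\cite{Moreau}.

\begin{lm}\label{lm4.2}
Let $w\in\cV\cap L^\infty$ and $\partial_tw=F+w_0\ell_0+\mu$, where
$F\in\cV'$, $w_0\in L^2(G)^m$ and $\mu$ is a Radon measure with
$w_+\cdot\mu\le0$. Then for a.e. $t>0$,
\[
\|w(t)\|_2^2-2\int_{[0,t)\times G}w_+\cdot d\mu
\le\|w_0\|_2^2+2\langle F,\ind_{(0,t)}w\rangle .
\]
\end{lm}
\begin{proof}
Put $\gamma=w_0\ell_0+\mu$. By Theorem \ref{tw3.2}(iii) and (\ref{eq3.5}),
\[
\partial_t|w|^2=2w\cdot F+2w_+\cdot\gamma-[w]\cdot\gamma
\le2w\cdot F+2w_+\cdot\mu+|w_0|^2\ell_0 .
\]
Multiply by $\zeta_j$, integrate up to time $t$ and let $j\to\infty$.
\end{proof}

\begin{stw}\label{stw4.3}
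If $(u,\mu)$ solves {\rm OP}$(u_0,A,\cK)$ and $(u',\mu')$ solves
{\rm OP}$(u'_0,A',\cK)$, then for a.e. $t>0$,
\begin{equation}\label{stab}
\|u(t)-u'(t)\|_2^2+2\langle Au-A'u',\ind_{(0,t)}(u-u')\rangle
\le\|u_0-u'_0\|_2^2 .
\end{equation}
In particular, under {\rm(H1)} there is at most one solution. Every solution
satisfies {\rm(\ref{eq1.2})} for all bounded $v\in\cK\cap\cW$.
\end{stw}
\begin{proof}
Each solution is a test function for the other, so
$(u-u')_+\cdot(\mu-\mu')\le0$. Lemma \ref{lm4.2} gives (\ref{stab}). For the
last claim apply the lemma, with $t>T$, to $w=u-v$, $F=-Au-\partial_tv$,
$w_0=u_0-v(0)$ and the measure $\mu+v(T)\ell_T$.
\end{proof}

\begin{tw}\label{main1}
Assume {\rm(H1)--(H3)} and let $\cK$ be bounded in $L^\infty$. Then
{\rm OP}$(u_0,A,\cK)$ has a unique solution.
\end{tw}
\begin{proof}
It remains to prove existence.

\emph{Step 1. Galerkin approximation.} Let $\cT$ be the set of elements of
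$\cK\cap\cA^m$ with compact support in $Q$. For compactly supported
$v\in\cA^m$ we write $\partial_tv=F_v+\mu_v$ with both parts compactly
supported. For two such functions put
\[
b(w,v)=\lim_{\varepsilon\downarrow0}\int_Qv\cdot\partial_\varepsilon w
=\langle F_w,v\rangle+\int v_+\cdot d\mu_w .
\]
This form is bilinear, and by Theorem \ref{tw3.2}(iii),
\begin{equation}\label{eq4.2}
b(w,v)=-\langle F_v,w\rangle-\int w_-\cdot d\mu_v,\qquad
b(w,w)=\frac12\int[w]\cdot d\mu_w .
\end{equation}
For $w\in\cT$, multiplying (\ref{eq3.5}) by $1-\zeta$, where
$0\le\zeta\le1$, we get
\begin{equation}\label{eq4.3}
b(w,w)-\int w_+\cdot d\nu\ge
\frac12\int\zeta\,[w]\cdot d\mu_w-\int\zeta\,w_+\cdot d\nu
-\frac12\int(1-\zeta)|u_0|^2d\ell_0 .
\end{equation}

A variational inequality for a continuous map on a finite-dimensional compact
convex set has a solution \cite{HS}. So for every finite $\beta\subset\cT$
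containing $0$ there is $u^\beta\in\operatorname{conv}\beta$ such that for
all $v\in\beta$,
\begin{equation}\label{gal}
b(u^\beta,u^\beta)-\int u^\beta_+\cdot d\nu+\langle Au^\beta,u^\beta\rangle
\le b(u^\beta,v)-\int v_+\cdot d\nu+\langle Au^\beta,v\rangle .
\end{equation}
Taking $v=0$, and $\zeta=0$ in (\ref{eq4.3}), we see that $\{u^\beta\}$ is
bounded in $\cV$ and that the left-hand side of (\ref{gal}) is bounded.

We take limits along an ultrafilter on the set of $\beta$'s which contains
$\{\beta:v\in\beta\}$ for every $v\in\cT$. Then $u^\beta\rightharpoonup
u\in\cK$ in $\cV$ and $Au^\beta\rightharpoonup\chi$ in $\cV'$. By
monotonicity,
\[
\vartheta:=\lim\langle Au^\beta,u^\beta\rangle-\langle\chi,u\rangle\ge0 .
\]
There are also functions $a,c$, defined quasi-everywhere, such that
$u^\beta_-\to a$ and $u^\beta_+\to c$ weakly$^*$ in $L^\infty(\sigma)$ for
every soft $\sigma$.

\emph{Step 2. The limit inequality.} Take $v=\ind_{(0,T)}\varphi$ with
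$\varphi$ as in (H3). By (\ref{eq4.2}), $b(u^\beta,v)$ differs from
$-\int u^\beta\cdot\partial_t\varphi$ by a quantity bounded uniformly in
$\beta$ and $\varphi$. So (\ref{gal}) gives
$\langle\partial_tu+\chi-\nu,\varphi\rangle\ge-C_S$ for all such $\varphi$.
Hence
\[
\mu:=\partial_tu+\chi-\nu
\]
is a Radon measure, and $u\in\cA^m$ with measure part $\mu+\nu$. Put
$e=a-u_-$.

Let $v\in\cT$. Since $\cK$ is bounded in $L^\infty$, the affine function
$\langle F_v,\cdot\rangle$ is norm continuous on $\cK$. Its sublevel and
superlevel sets in $\cK$ are closed and convex, so it is weakly continuous on
$\cK$. By (\ref{eq4.2}) and Theorem \ref{tw3.2}(iii), the right-hand side of
(\ref{gal}) therefore converges to
\[
-\langle F_v,u\rangle-\int a\cdot d\mu_v-\int v_+\cdot d\nu
+\langle\chi,v\rangle=\int v_+\cdot d\mu-\int e\cdot d\mu_v .
\]

From now on $\sigma=|\mu|+|\nu|$. With $\iota$ as in Theorem
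\ref{tw3.2}(iv), let $J=\{\iota>0\}$, and let $\kappa=1/\iota$ on $J$,
$\kappa=0$ off $J$. Then
$[u^\beta]\cdot\mu_{u^\beta}\ge\kappa|[u^\beta]|^2\sigma$. Testing the
formula for $\partial_t|u|^2$ with $\zeta_j$ gives
\[
\langle\chi,\zeta_ju\rangle=\frac12\int\zeta_j(u_++u_-)\cdot d(\mu+\nu).
\]
We use these two facts, (\ref{eq4.3}) and weak lower semicontinuity on the
left-hand side of (\ref{gal}). The result is
\begin{equation}\label{eq4.5}
\int\zeta_j\rho\,d\sigma+\int e\cdot d\mu_v-\int v_+\cdot d\mu
\le\epsilon_j-\vartheta,\qquad v\in\cT,
\end{equation}
where
\begin{gather*}
\rho=\tfrac12\kappa|c-a|^2-c\cdot\dot\nu
+\tfrac12(u_++u_-)\cdot(\dot\mu+\dot\nu),\\
\epsilon_j=\frac12\int(1-\zeta_j)|u_0|^2d\ell_0
-\langle\chi,(1-\zeta_j)u\rangle\to0 .
\end{gather*}
Taking $v=0$ shows that $\rho$ is locally $\sigma$-integrable.

\emph{Step 3. Localization.} For $v\in\cK\cap\cA^m$ with a chosen measure
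part $\mu_v$, define a measure and its density by
\[
M[v]=\rho\sigma+e\cdot\mu_v-v_+\cdot\mu,\qquad
L[v]=\rho+e\cdot\dot\mu_v-v_+\cdot\dot\mu .
\]
Let $L^*$ be the $\sigma$-essential supremum of all the functions $L[v]$.
Take $v^1,\dots,v^n\in\cK\cap\cA^m$, where $v^1=u$ has measure part
$\mu+\nu$, and a smooth partition of unity $\eta_1,\dots,\eta_n$. By (H2),
$\sum_i\zeta_j\eta_iv^i\in\cT$, and its measure part is
$\sum_i\zeta_j\eta_i\mu_{v^i}$. So (\ref{eq4.5}) gives
\[
\sum_i\int\zeta_j\eta_i\,dM[v^i]\le\epsilon_j-\vartheta .
\]
By approximation this also holds when the $\eta_i$ are indicators of a Borel
partition. Since $M[u]\ll\sigma$, we may assign to $v^1$ a $\sigma$-null set
carrying the singular parts of all the $M[v^i]$. Optimizing over the rest of
the partition and using monotone convergence, we get
\begin{equation}\label{eq4.6}
\int\zeta_jL^*\,d\sigma\le\epsilon_j-\vartheta .
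\end{equation}
In particular $L^*<\infty$ $\sigma$-a.e. We will show that $L^*\ge0$.

In the next two steps we apply (\ref{glue}) with functions $\theta\in\cA$
whose support is not compact. This is allowed because we may multiply
$\theta$ by $\zeta_j$, argue on $\{\zeta_j=1\}$ and let $j\to\infty$.

\emph{Step 4. Points outside $J$.} By Remark \ref{uw3.3}, $\sigma$-a.e. such
point lies in $Q_T$. There $\dot\nu=0$, $|\dot\mu|=1$, and left and right
values agree. Let $\varphi$ be as in (H3), and let
\[
v=\theta\,\ind_{(0,T)}\varphi,\qquad\theta=\tfrac12(1+\sin(nu_i+s)),\qquad
s\in\{0,\tfrac\pi2,\pi,\tfrac{3\pi}2\},
\]
where $u_i$ is a component of $u$. By Theorem \ref{tw3.2},
\[
L[v]=\rho-v_+\cdot\dot\mu
+\tfrac n2\cos(n(u_i)_++s)\,\dot\mu_i\;e\cdot\varphi\quad\mbox{off }J .
\]
The first two terms are bounded in $n$ at each point, and for one of the four
values of $s$ the cosine is at least $1/\sqrt2$. Since $L^*<\infty$, we get
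$\dot\mu_i\,e\cdot\varphi=0$. Varying $i$ and $\varphi$ gives $e=0$
$\sigma$-a.e. off $J$. Therefore
\begin{equation}\label{eq4.7}
L^*\ge L[v]=(u_+-v_+)\cdot\dot\mu\quad\mbox{off }J,\qquad v\in\cK\cap\cA^m .
\end{equation}
Taking $v=u$ shows that $L^*\ge0$ off $J$.

\emph{Step 5. Points of $J$.} On $J$ we have $\dot\mu_v=\kappa[v]$ for every
$v$, and in particular $\dot\mu+\dot\nu=\kappa[u]$. For $\xi\in\BR^m$ put
\[
\Phi(\xi)=\rho+\kappa\,e\cdot(\xi-u_-)-\xi\cdot\dot\mu .
\]
Then $L[v]=\Phi(v_+)$ at those points of $J$ where $v_-=u_-$.

At $\sigma$-a.e. point of $J$ one of the functions
$u_1,\dots,u_m,\ind_{\{t>0\}}$ jumps. Indeed, if $t\ne0$, then
$[u]=\iota\dot\mu\ne0$. Compose these functions with smooth monotone
transitions between $0$ and $1$ on intervals with rational endpoints. This
gives a countable family of $\theta\in\cA$, $0\le\theta\le1$, such that the
sets $\{\theta_-=0,\ \theta_+=1\}$ cover $J$ up to a $\sigma$-null set. On
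such a set $u+\theta(v-u)$ has left value $u_-$ and right value $v_+$. Hence
\begin{equation}\label{eq4.8}
L^*\ge\Phi(v_+)\quad\mbox{on }J,\qquad v\in\cK\cap\cA^m .
\end{equation}
We apply this to $v=u^\beta$. Since $\Phi$ is affine, we may pass to the
weak$^*$ limit on each set of finite measure on which $L^*$ and the
coefficients of $\Phi$ are bounded. Thus, on $J$,
\begin{align}\label{eq4.9}
L^*\ge\Phi(c)&=\kappa\Big(\tfrac12|c-a|^2
+\big(\tfrac12(u_++u_-)-c\big)\cdot[u]+(a-u_-)\cdot(c-u_-)\Big)\nonumber\\
&=\tfrac12\kappa\big(|c-u_+|^2+|a-u_-|^2\big).
\end{align}

\emph{Step 6. Conclusion.} We have shown that $L^*\ge0$. Letting $j\to\infty$
in (\ref{eq4.6}) gives $\vartheta=0$ and $L^*=0$. From $\vartheta=0$ we get
$\langle\chi-Av,u-v\rangle\ge0$ for all $v\in\cV$, so $\chi=Au$ by Minty's
argument. This is condition (i) of Definition \ref{df4.1}. By (\ref{eq4.9}),
on $J$ we have $c=u_+$, $e=0$ and $\Phi(c)=0$, so that
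$\Phi(\xi)=(u_+-\xi)\cdot\dot\mu$. Now (\ref{eq4.7}) and (\ref{eq4.8}) give
condition (ii).
\end{proof}

\section{Obstacle problem with unbounded constraints}\label{sec5}

In this section we assume (H1)--(H3) and
\begin{equation}\label{eq5.1}
p>\frac{2d}{d+2k},
\end{equation}
which holds for all $p\ge2$. An \emph{exhaustion} of $\cK$ is a sequence of
sets $\cK_n$, each bounded in $L^\infty$ and satisfying (H2), such that
\[
\{v\in\cK:\|v\|_\infty\le n\}\subset\cK_n\subset\cK .
\]
The sets on the left form one exhaustion. Theorem \ref{main1} applies to each
$\cK_n$.

We first treat the operator $A_p$ defined by
\[
\langle A_pu,v\rangle=\int_{Q_T}\mathsf a(\delta u)\cdot\delta v,\qquad
\mathsf a(\xi)=|\xi|^{p-2}\xi .
\]
It is uniformly monotone on bounded sets: if $u_n,v_n$ are bounded in $\cV$
and $\langle A_pu_n-A_pv_n,u_n-v_n\rangle\to0$, then $u_n-v_n\to0$ in $\cV$.

Fix $q\in[1,p)$ with $q>2d/(d+2k)$. On a ball $B$ of radius $r$, Sobolev's
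inequality reads
\begin{equation}\label{sob}
(\av_B|U|^2)^{1/2}\le C\av_B|U|+Cr^k(\av_B|D^kU|^q)^{1/q}.
\end{equation}
Let $P_r(x)=c_dr(r^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel. It satisfies
\begin{equation}\label{poi}
|D^iP_r(x)|\le C(r+|x|)^{-i}P_r(x).
\end{equation}
The first estimate of the next lemma is a known pointwise interpolation
inequality (see \cite{MS}).

\begin{lm}\label{lm5.1}
Let $U\in W^{k,p}(\BR^d)^N$ and let $x$ be a Lebesgue point of $\delta U$.
Suppose that $\av_B|U|^2\le\Lambda^2$ and $\av_B|D^kU|^q\le g^q$ for all
balls $B$ centred at $x$, where $\Lambda,g>0$. Then for $i\le k$ and $r>0$,
\[
|D^iU(x)|\le C\Lambda(g/\Lambda)^{i/k},\qquad
(P_r*|U|^2)(x)\le2|U(x)|^2+C\Lambda^2r\,(g/\Lambda)^{1/k}.
\]
\end{lm}
\begin{proof}
By scaling we may take $\Lambda=g=1$. Write $B_s=B(x,s)$. By interpolation on
$B_1$ we have $\av_{B_1}|D^iU|\le C$ for $i\le k$. Suppose that
$\av_{B_s}|D^{i+1}U|\le C$ for all $s\le1$. By Poincar\'e's inequality the
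means of $|D^iU|$ over $B_s$ and $B_{s/2}$ differ by at most $Cs$, so
$\av_{B_s}|D^iU|\le C$ for $s\le1$. Downward induction gives the first
estimate, and also $\av_{B_s}|U-U(x)|\le Cs$ for $s\le1$. By (\ref{sob}),
$\av_{B_s}|U-U(x)|^2\le C\min(1,s^2)$ for all $s$. Hence
\[
(P_r*|U-U(x)|^2)(x)\le C\sum_{i\ge0}2^{-i}\min(1,4^ir^2)\le Cr. \qedhere
\]
\end{proof}

\begin{stw}\label{stw5.2}
Let $u_0\in C_0^\infty(G)^m$, $f\in C_0^\infty(Q_T)^m$, and let $(u^n,\mu^n)$
solve {\rm OP}$(u_0,A_p-f,\cK_n)$. Then $\{u^n\}$ converges strongly in
$\cV$.
\end{stw}
\begin{proof}
By Lemma \ref{lm4.2}, $\{u^n\}$ is bounded in $\cV$ and in
$L^\infty(0,T;L^2)$. Fix $n\le n'$ and denote the two solutions by $(u,\mu)$
and $(u',\mu')$. Let $\lambda_0\le\lambda\le n/2$, where $\lambda_0$ is
large. Neither $\lambda_0$ nor the constants $C$ depend on $n,n',\lambda$.
Put
\[
U=(u,u')+(1+t)\ind_{(-1,0)}(t)\,(u_0,u_0).
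\]
Then $\partial_tU=F+(\mu,\mu')$, where
$F=(f-A_pu,f-A_pu')+\ind_{(-1,0)}(u_0,u_0)$. On $[0,T]\times G$, which
carries $\mu$ and $\mu'$, we have $U_+=(u_+,u'_+)$.

\emph{Step 1. Two energy inequalities.} Fix a smooth nonincreasing $\Psi$
equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1,\infty)$. For
$\xi=(\xi^1,\xi^2)\in\BR^{2m}$ set
\[
\Gamma(\xi)=\Psi(|\xi|^2/\lambda^2)\,|\xi^1+\xi^2|^2,\qquad
\Theta_0(\xi)=2|\xi|^2,\qquad\Theta_1=\Theta_0-\Gamma .
\]
We claim that
\begin{equation}\label{eq5.4}
\partial_t\Theta_i(U)\le\nabla\Theta_i(U)\cdot F,\qquad i=0,1 .
\end{equation}
Write $X=|U|^2$, $Y=|u-u'|^2$, $Z=\Psi(X/\lambda^2)$, and let
$\mu_X,\mu_Y,\mu_Z$ be the measure parts given by Theorem \ref{tw3.2}(v).
Minimality with $v=0$ gives $\mu_X\le2U_+\cdot(\mu,\mu')\le0$. This proves
(\ref{eq5.4}) for $i=0$. It also shows that $X_+\le X_-$ and $\mu_Z\ge0$.

By (\ref{glue}), the function $\zeta_j\Psi(|u'|^2/4\lambda^2)u'$ belongs to
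$\cK$. It is bounded by $2\lambda$, so it is a test function for $u$. The same
holds with $u$ and $u'$ interchanged. Hence
\[
\mu_Y\le2(u-u')_+\cdot(\mu-\mu')\le0\quad\mbox{on }\{X_+\le\lambda^2\},
\]
and this set contains $\{Z_->0\}$. The measure part of
$\Theta_1(U)=ZY+2(1-Z)X$ is
\[
Z_-\mu_Y+2(1-Z_-)\mu_X+(Y_+-2X_+)\mu_Z .
\]
Since $Y\le2X$, all three terms are nonpositive. This proves (\ref{eq5.4}).

We have $\Theta_i(U)\in L^1$ and $\nabla\Theta_i(U)\in L^p(\BR;V^{2m})$. Using
the functions $\zeta_j$, we may therefore test (\ref{eq5.4}) with any
nonnegative smooth function on $\BR^{1+d}$ that is bounded together with its
derivatives.

\emph{Step 2. Growth of local averages.} Fix $x\in\BR^d$ and $r\le1$. Put
$\phi=P_r(x-\cdot)$ and $y(t)=\int|U(t)|^2\phi$. We claim that
\begin{equation}\label{eq5.5}
y'\le C(r^{-kp}y^{p/2}+y^{1/2})\quad\mbox{in }\mathcal D'(\BR).
\end{equation}
We use (\ref{eq5.4}) with $i=0$. The terms with $f$ and $u_0$ are bounded by
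$Cy^{1/2}$. It remains to bound $-\int\mathsf a(\delta u)\cdot\delta(u\phi)$
from above, and likewise for $u'$.

Let $r_l=2^lr$, $S_0=B(x,r)$ and $S_l=B(x,r_l)\setminus B(x,r_{l-1})$. On
$S_l$ the weight $\phi$ is comparable to $2^{-l}/|S_l|$. By (\ref{poi}),
\[
-\mathsf a(\delta u)\cdot\delta(u\phi)\le\phi\Big(-|\delta u|^p
+C|\delta u|^{p-1}\sum_{i\ge1,\ i+j\le k}r_l^{-i}|D^ju|\Big)
\quad\mbox{on }S_l .
\]
The right-hand side is nonpositive if $r_l$ exceeds a fixed constant. For the
other $l$ we have $r_l^{-i}\le Cr_l^{j-k}$. We then use Young's inequality
and the rescaled interpolation inequality
\[
r_l^{(j-k)p}\av_{S_l}|D^ju|^p\le\epsilon\av_{S_l}|D^ku|^p
+C_\epsilon r_l^{-kp}(\av_{S_l}|u|)^p,\qquad j<k .
\]
Since $\av_{S_l}|u|^2\le C2^ly$, the contribution of $S_l$ is at most
\[
C2^{-l}r_l^{-kp}(2^ly)^{p/2}\le C2^{-l}r^{-kp}y^{p/2}.
\]
Summing over $l$ gives (\ref{eq5.5}).

\emph{Step 3. The cut-off function.} Let $y_j=P_{2^{-j}}*|U|^2$ (convolution
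in $x$), $N_L=\max_{0\le j\le L}y_j$ and $N=\sup_LN_L$. Set
\[
\omega_L=\prod_{j=0}^L\Psi\Big(\frac{y_j}{16\lambda^2}\Big),\qquad
R_L=\ind_{\{N_L\le16\lambda^2\}}\sum_{j=0}^L2^j\ind_{\{y_j\ge4\lambda^2\}} .
\]
By (\ref{poi}), $|D^iy_j|\le C2^{ij}y_j$. By (\ref{eq5.5}), $y_j(\cdot,x)$ has
bounded variation and the singular part of its derivative is nonpositive.
Since $\Psi$ is nonincreasing, we get
\begin{equation}\label{eq5.6}
|D^i\omega_L|\le CR_L^i\quad(1\le i\le k),\qquad
\partial_t\omega_L\ge-C\lambda^{p-2}R_L^{kp},
\end{equation}
with $C$ independent of $L$. Let $\omega$ be a mollification of $\omega_L$ in
time. Test (\ref{eq5.4}) with $\omega$ for $i=1$ and with $1-\omega$ for
$i=0$, and add. This gives
\[
\int\Gamma(U)\,\partial_t\omega\le
\langle F,4U-\omega\nabla\Gamma(U)\rangle .
\]
Using (\ref{eq5.6}) and then removing the mollification, we obtain
\begin{equation}\label{eq5.7}
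-\langle F,W_L\rangle\le C\lambda^p\int_{\{|U|\le\lambda\}}R_L^{kp},\qquad
W_L=4U-\omega_L\nabla\Gamma(U).
\end{equation}

\emph{Step 4. Pointwise bounds.} Let $g^q$ be the Hardy--Littlewood maximal
function, in $x$, of $|\delta U|^q$. Since $q<p$, we have $\|g\|_p\le C$. By
(\ref{sob}) for balls of radius at most $1$, and the $L^2$ bound for larger
balls, $N\le C(1+g^2)$. So for large $\lambda_0$,
\begin{equation}\label{eq5.8}
\lambda\le Cg\quad\mbox{on }\{N\ge\lambda^2/4\}.
\end{equation}
Note also that $|U|^2\le N$ a.e. We distinguish three regions.

On $\{N<\lambda^2/4\}$ we have $R_L=0$ and
$\delta W_L=2(\delta u-\delta u',\delta u'-\delta u)$. For large $\lambda_0$
this region contains $\{t<0\}$, and $W_L=0$ for $t<0$.

At each point of $\{N>16\lambda^2\}$ we have $R_L=0$ and
$\delta W_L=4\delta U$ for all large $L$.

On $E_\lambda=\{\lambda^2/4\le N\le16\lambda^2\}$, Lemma \ref{lm5.1} applies
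with $\Lambda=C\lambda$. If $|U|\le\lambda$ and $y_j\ge4\lambda^2$, it gives
$2^j\le C(g/\lambda)^{1/k}$. Hence on $E_\lambda\cap\{|U|\le\lambda\}$,
\[
R_L\le C(g/\lambda)^{1/k},\qquad |D^iU|\le C\lambda(g/\lambda)^{i/k}.
\]
The derivatives of $\Gamma$ of order $s$ are bounded by $C\lambda^{2-s}$ and
vanish for $|\xi|>\lambda$. With (\ref{eq5.6}) and (\ref{eq5.8}) this yields
\begin{equation}\label{eq5.9}
|\delta W_L|\le Cg,\qquad
\lambda^pR_L^{kp}\ind_{\{|U|\le\lambda\}}\le Cg^p\qquad\mbox{on }E_\lambda .
\end{equation}

The same argument with $\Lambda=\lambda+\|U\|_\infty$ gives (\ref{eq5.9}) on
all of $\{N\ge\lambda^2/4\}$, with a constant depending on $U$ and $\lambda$
but not on $L$. We may thus let $L\to\infty$ in the integrals over
$\{N>16\lambda^2\}$ in (\ref{eq5.7}), by dominated convergence. On that set
$|f||U|\le C\lambda^{1-p}g^p$, by (\ref{eq5.8}). Writing
$H=(\mathsf a(\delta u)-\mathsf a(\delta u'))\cdot(\delta u-\delta u')$, we
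obtain
\[
2\int_{\{N<\lambda^2/4\}}H+4\int_{\{N>16\lambda^2\}}
(|\delta u|^p+|\delta u'|^p)\le C\int_{E_\lambda}g^p+C\lambda^{1-p}.
\]
Since $0\le H\le C(|\delta u|^p+|\delta u'|^p)\le Cg^p$, it follows that
\[
\langle A_pu-A_pu',u-u'\rangle\le C\int_{E_\lambda}g^p+C\lambda^{1-p}.
\]

\emph{Step 5. Choice of the level.} The sets $E_\lambda$ with $\lambda=16^i$
are disjoint. For large $n$ the interval $[\sqrt n,n/2]$ contains at least
$C^{-1}\log n$ such levels. For one of them
$\int_{E_\lambda}g^p\le C/\log n$. Hence
$\langle A_pu^n-A_pu^{n'},u^n-u^{n'}\rangle\le C/\log n$ for all $n'\ge n$,
and $\{u^n\}$ is a Cauchy sequence in $\cV$.
\end{proof}

We pass to general $A$ by the standard argument that convergence of one
resolvent implies graph convergence of monotone operators (see
\cite{Attouch}).

\begin{tw}\label{main2}
Assume {\rm(H1)--(H3)} and {\rm(\ref{eq5.1})}. There exist $u\in\cK$ and a
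Radon measure $\mu$ on $(-\infty,T)\times G$ with the following properties.
\begin{enumerate}[\rm(i)]
\item For every exhaustion $\{\cK_n\}$, the solutions $(u^n,\mu^n)$ of
{\rm OP}$(u_0,A,\cK_n)$ satisfy $u^n\to u$ weakly in $\cV$ and strongly in
$L^1_{loc}$, $\langle Au^n-Au,u^n-u\rangle\to0$, and $\mu^n\to\mu$ vaguely on
$(-\infty,T)\times G$.
\item $\partial_tu+Au=\nu+\mu$ in $(-\infty,T)\times G$, and
{\rm(\ref{eq1.2})} holds for all bounded $v\in\cK\cap\cW$. If $m=1$ and
$\cK=\{v\in\cV:v\ge h\}$, then $\mu\ge0$.
\item If $u'$ is the limit corresponding to $u'_0$ and $A-f$, where
$f\in\cV'$, then for a.e. $t>0$,
\[
\|u'(t)-u(t)\|_2^2\le\|u'_0-u_0\|_2^2+2\langle f,\ind_{(0,t)}(u'-u)\rangle .
\]
\item If {\rm OP}$(u_0,A,\cK)$ has a solution in the sense of Definition
\ref{df4.1}, then its first component is $u$.
\end{enumerate}
\end{tw}
\begin{proof}
By Lemma \ref{lm4.2} and (H1),
\begin{equation}\label{eq5.10}
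\|u^n\|_{\cV}\le C,\qquad 0\le-\int u^n_+\cdot d\mu^n\le C .
\end{equation}
Every subsequence has a further subsequence along which
$u^n\rightharpoonup u\in\cK$, $Au^n\rightharpoonup\chi$ and
$\langle Au^n,u^n\rangle\to\langle\chi,u\rangle+\vartheta$ with
$\vartheta\ge0$. Choose $f_j\in C_0^\infty(Q_T)^m$ and
$u_{0,j}\in C_0^\infty(G)^m$ such that $f_j\to A_pu-\chi$ in $\cV'$ and
$u_{0,j}\to u_0$ in $L^2$. Let $v^{n,j}$ be the first component of the
solution of OP$(u_{0,j},A_p-f_j,\cK_n)$. These functions are bounded in $\cV$
uniformly in $n$ and $j$. By Proposition \ref{stw5.2}, $v^{n,j}\to v^j$ in
$\cV$ as $n\to\infty$.

Apply (\ref{stab}) to $u^n$ and $v^{n,j}$ with $t>T$, and pass to the limit
along the subsequence. We get
\[
\vartheta+\langle A_pu-A_pv^j,u-v^j\rangle
\le\tfrac12\|u_0-u_{0,j}\|_2^2+C\|A_pu-\chi-f_j\|_{\cV'}\to0 .
\]
Hence $v^j\to u$ in $\cV$ and $\vartheta=0$, so $\chi=Au$. By (\ref{stab})
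and the monotonicity of $A$, for every $n$,
\[
\|u^n-v^{n,j}\|^2_{L^\infty(0,T;L^2)}\le\|u_0-u_{0,j}\|_2^2
+C\|Av^{n,j}-A_pv^{n,j}+f_j\|_{\cV'} .
\]
The right-hand side tends to $0$ as first $n\to\infty$ and then
$j\to\infty$. So the whole sequence $\{u^n\}$ converges to $u$ in
$L^1_{loc}$. It follows that $u^n\rightharpoonup u$,
$Au^n\rightharpoonup Au$ and
$\langle Au^n,u^n\rangle\to\langle Au,u\rangle$ along the whole sequence.
Interlacing two exhaustions shows that $u$ does not depend on the exhaustion.

Let $\varphi\in C_0^\infty((-\infty,T)\times G)^m$ be such that
$\ind_{(0,T)}\varphi\in\cK_n$. Minimality and (\ref{eq5.10}) give
$\int\varphi\cdot d\mu^n\ge-C$. By (H3) the measures $\mu^n$ are therefore
locally uniformly bounded in $(-\infty,T)\times G$, and they converge there
vaguely to $\mu=\partial_tu+Au-\nu$. In the case of one barrier we may take
$n\varphi$ with $0\le\varphi\le1$ in place of $\varphi$, which gives
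$\mu\ge0$. Inequality (\ref{eq1.2}) and assertion (iii) follow by passing to
the limit in Proposition \ref{stw4.3}. Finally, a solution of OP$(u_0,A,\cK)$
also solves OP$(u_0,A,\cK_n)$ for large $n$, which proves (iv).
\end{proof}

\section{Examples and equations of second order}\label{sec6}

\begin{uw}\label{uw6.1}
Suppose that $\cK-w$ satisfies (H3) for some $w\in\cW$. The substitution
\[
(u,\ u_0,\ A,\ \cK)\mapsto
(u-w,\ u_0-w(0),\ A(\cdot+w)+\partial_tw,\ \cK-w)
\]
preserves (H1) and (H2), so our theorems apply to the translated problem. If
$w$ is bounded, then $w\in\cA^m$, and the substitution leaves Definition
\ref{df4.1} unchanged apart from the part of $\mu$ on $\{T\}\times G$. Hence
two choices of $w$ with bounded difference give the same solution, in Theorem
\ref{main1} and in Theorem \ref{main2}. In the setting of Theorem \ref{main1}
the difference is always bounded. In the setting of Theorem \ref{main2} we
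make no claim about choices with unbounded difference.
\end{uw}

\begin{prz}
Let $G$ be bounded, $p=2$, $f\in\cV'$ and $Au=(-\Delta)^ku-f$. The dimension
$d$ and the order $k$ are arbitrary.

(a) Let $h_1,h_2$ be bounded measurable functions. Suppose that
$h_1+\psi\le w\le h_2-\psi$ a.e. for some $w\in\cW$ and some positive
$\psi\in C(G)$. By Theorem \ref{main1}, the problem with the constraint
$h_1\le u\le h_2$ has a unique solution for every $u_0\in L^2(G)$.

(b) Let $h$ be measurable and $h\le w$ a.e. for some $w\in\cW$. After adding
to $w$ a bounded positive function from $V\cap C(G)$, Remark \ref{uw6.1}
applies to $\cK=\{v\ge h\}$. Theorem \ref{main2} gives a solution of the
problem with one barrier, in particular of (\ref{eq1.1}), and the
approximations converge strongly in $\cV$. The same holds if the constraint
is imposed only on the traces on $(0,T)\times\Sigma$, where $\Sigma\subset G$
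is a Lipschitz hypersurface.
\end{prz}

Hypothesis (H1) also covers coercive systems of any order with measurable
coefficients and monotone quasilinear operators with $p$-growth.

For one equation of second order, the solution in \cite{Kl1} is the least
supersolution above the barrier. We finish by showing that, for bounded
functions, Definition \ref{df4.1} has the same property.

\begin{stw}
Assume {\rm(H1)} and {\rm(H3)}, where $m=k=1$, $\cK=\{v\in\cV:v\ge h\}$ and
$Av=-\operatorname{div}a(t,x,Dv)-f$ with $a(t,x,\cdot)$ monotone. Let
$(u,\mu)$ solve {\rm OP}$(u_0,A,\cK)$. Then $u$ is the least bounded
$\bar u\in\cK$ such that $\partial_t\bar u+A\bar u\ge\nu$ in
$(-\infty,T)\times G$.
\end{stw}
\begin{proof}
Minimality with $v=u+\ind_{(0,T)}\varphi$, $\varphi\ge0$, shows that
$\mu\ge0$ on $\{t<T\}$. So $u$ belongs to the class in question. Let $\bar u$
be another element of it, and put $\bar\mu=\partial_t\bar u+A\bar u-\nu$ and
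$w=u-\bar u$. If $\varphi\in C_0^\infty((-\infty,T)\times G)$ and
$0\le\varphi\le1$, then $\varphi\bar u\in\cK\cap\cA$. So Theorem \ref{tw3.2}
applies to $w$ locally in $\{t<T\}$, and $w_+\mu\le0$ there.

Let $\phi$ be smooth and convex, zero on $(-\infty,0]$ and positive on
$(0,\infty)$. By Theorem \ref{tw3.2}(iv),(v), the measure part of $\phi(w)$
is at most $\phi'(w_+)(\mu-\bar\mu)\le0$. Hence for a.e. $t\in(0,T)$,
\[
\int_G\phi(w(t))\,dx\le-\int_0^t\!\!\int_G\phi''(w)
\big(a(s,x,Du)-a(s,x,D\bar u)\big)\cdot Dw\,dx\,ds\le0 ,
\]
which gives $u\le\bar u$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Anzellotti} G. Anzellotti, Pairings between measures and bounded
functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} 135 (1983)
293--318.
\bibitem{Attouch} H. Attouch, \emph{Variational Convergence for Functions and
Operators}, Pitman, 1984.
\bibitem{Brezis} H. Brezis, Probl\`emes unilat\'eraux, \emph{J. Math. Pures
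Appl.} 51 (1972) 1--168.
\bibitem{Dahlberg} B.E.J. Dahlberg, A note on Sobolev spaces, \emph{Proc.
Sympos. Pure Math.} 35, Part 1 (1979) 183--185.
\bibitem{FMS} J. Frehse, J. M\'alek, M. Steinhauer, On analysis of steady
flows of fluids with shear-dependent viscosity based on the Lipschitz
truncation method, \emph{SIAM J. Math. Anal.} 34 (2003) 1064--1083.
\bibitem{GKN} M. Gokieli, N. Kenmochi, M. Niezg\'odka, A new approach to
variational inequalities of parabolic type, arXiv:1706.06528.
\bibitem{HS} P. Hartman, G. Stampacchia, On some non-linear elliptic
differential-functional equations, \emph{Acta Math.} 115 (1966) 271--310.
\bibitem{Hedberg} L.I. Hedberg, Two approximation problems in function
spaces, \emph{Ark. Mat.} 16 (1978) 51--81.
\bibitem{Kenmochi} N. Kenmochi, Solvability of nonlinear evolution equations
with time-dependent constraints and applications, \emph{Bull. Fac. Educ.
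Chiba Univ.} 30 (1981) 1--87.
\bibitem{Kl1} T. Klimsiak, Reflected BSDEs and obstacle problem for
semilinear PDEs in divergence form, \emph{Stochastic Process. Appl.} 122
(2012) 134--169; arXiv:1810.03392.
\bibitem{Kl2} T. Klimsiak, Obstacle problem for evolution equations involving
measure data and operator corresponding to semi-Dirichlet form,
arXiv:1612.07274.
\bibitem{KRS} T. Klimsiak, A. Rozkosz, L. S\l omi\'nski, Systems of
semilinear parabolic variational inequalities with time-dependent convex
obstacles, arXiv:1606.04742.
\bibitem{LP} P. Lindqvist, M. Parviainen, Irregular time dependent obstacles,
\emph{J. Funct. Anal.} 263 (2012) 2458--2482.
\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des
probl\`emes aux limites non lin\'eaires}, Dunod, 1969.
\bibitem{MS} V. Maz'ya, T. Shaposhnikova, On pointwise interpolation
inequalities for derivatives, \emph{Math. Bohem.} 124 (1999) 131--148.
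\bibitem{MP} F. Mignot, J.-P. Puel, In\'equations d'\'evolution paraboliques
avec convexes d\'ependant du temps. Applications aux in\'equations
quasi-variationnelles d'\'evolution, \emph{Arch. Rational Mech. Anal.} 64
(1977) 59--91.
\bibitem{MM} M.D.P. Monteiro Marques, \emph{Differential Inclusions in
Nonsmooth Mechanical Problems}, Birkh\"auser, 1993.
\bibitem{Moreau} J.-J. Moreau, Evolution problem associated with a moving
convex set in a Hilbert space, \emph{J. Differential Equations} 26 (1977)
347--374.
\bibitem{NO1} M. Novaga, S. Okabe, Regularity of the obstacle problem for the
parabolic biharmonic equation, arXiv:1311.6569.
\bibitem{NO2} M. Novaga, S. Okabe, The two obstacle problem for the parabolic
biharmonic equation, arXiv:1509.03062.
\bibitem{PengXu} S. Peng, M. Xu, The smallest $g$-supermartingale and
reflected BSDE with single and double $L^2$ obstacles, \emph{Ann. Inst. H.
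Poincar\'e Probab. Statist.} 41 (2005) 605--630.
\bibitem{Pierre} M. Pierre, Probl\`emes d'\'evolution avec contraintes
unilat\'erales et potentiels paraboliques, \emph{Comm. Partial Differential
Equations} 4 (1979) 1149--1197.
\bibitem{Volpert} A.I. Vol'pert, The spaces BV and quasilinear equations,
\emph{Mat. Sb.} 73 (1967) 255--302.
\end{thebibliography}

\end{document}
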